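\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
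\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Character bounds and intersection theorems]{Character bounds and intersection theorems for finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $t$ there exists $n_0(t)$ such that, in a linear, unitary, symplectic or special orthogonal group of dimension at least $n_0(t)$ over any finite field, no intersecting set for the action on totally singular $t$-spaces is larger than a stabiliser. We determine all cases of equality. For $\GL_n(q)$ this proves a conjecture of Ernst and Schmidt. We also find the largest sets of isometries any two of which agree on a $t$-space. In symplectic groups with $q$ and $t$ even, these turn out to come from orthogonal subgroups. The proofs rest on a Frobenius formula for sets which are not closed under conjugation, and on rank-independent bounds for characters of small degree.
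\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A set of permutations is \emph{intersecting} if any two of its members agree at some point. For $\GL_n(q)$ acting on $t$-spaces, Ernst and Schmidt \cite{ES} conjectured that, when $n$ is large, the largest intersecting sets are the cosets of the stabilisers of $t$-spaces and of $(n-t)$-spaces. We prove this conjecture and its analogue for the other classical groups.

Let $V=\FF_q^n$, where $q$ is a square in the unitary case. By a \emph{classical group} we mean a group $\Gamma$ of one of the following types:
\begin{align*}
&\text{(L)}\quad \SL(V)\le\Gamma\le\GL(V), &&\text{(U)}\quad \SU(V)\le\Gamma\le\GU(V),\\
&\text{(S)}\quad \Gamma=\Sp(V), &&\text{(O)}\quad \Omega(V)\le\Gamma\le\SO(V).
\end{align*}
In type O with $q$ even, $n$ is even and $\SO(V)$ means $\Omega(V)$. Let $G=[\Gamma,\Gamma]$. Let $\cX_t$ be the set of totally singular $t$-spaces of $V$, which in type L is the set of all $t$-spaces.

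\begin{thm}\label{main1}
For all $t\ge1$ there exists $n_0=n_0(t)$ such that the following holds for all $n\ge n_0$ and all $q$. Let $\Gamma$ be a classical group, let $P$ be the stabiliser of a member of $\cX_t$, and let $\cF\subseteq\Gamma$ be intersecting on $\cX_t$. Then $\abs{\cF}\le\abs{P}$. Equality holds if and only if $\cF$ is a coset of the stabiliser of a member of $\cX_t$ or, in type {\rm L}, of an $(n-t)$-space.
\end{thm}

One can also ask for agreement vector by vector. A set $\cF\subseteq\Gamma$ is \emph{$t$-intersecting} if $\dim\Ker(x-y)\ge t$ for all $x,y\in\cF$. In type O this dimension always has the parity of $n$ \cite[Chapter~11]{Ta}. So for $n-t$ even the conditions for $t$ and $t-1$ coincide, and we may assume that $n-t$ is odd. We write $\Gamma_U$ for the \emph{pointwise} stabiliser of $U$.

\begin{thm}\label{main2}
Let $n\ge n_0(t)$, and let $\Gamma$ be of type {\rm U}, of type {\rm S} with $q$ odd, or of type {\rm O} with $n-t$ odd. Suppose that $\cF\subseteq\Gamma$ is $t$-intersecting, or merely that $\dim\Ker(x-y)\ne t-1$ for all $x,y\in\cF$. Then
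\[
\abs{\cF}\le\max_{\dim U=t}\abs{\Gamma_U},
\]
with equality if and only if $\cF$ is a coset of a subgroup attaining the maximum.
\end{thm}

In the remaining symplectic case the expected answer is wrong for even $t$.

\begin{thm}\label{main3}
Let $n\ge n_0(t)$ and $\Gamma=\Sp(V)$ with $q$ even. If $t$ is odd, the largest $t$-intersecting sets are the cosets of the largest subgroups $\Gamma_U$ with $\dim U=t$. If $t$ is even, they are the cosets of the largest subgroups $\Omega(V,Q)_U$, where $\dim U=t-1$ and $Q$ is a quadratic form polarising to the symplectic form.
\end{thm}

For symmetric groups these questions go back to Deza and Frankl \cite{DF}. The sharp bounds for large degree are due to Ellis, Friedgut and Pilpel \cite{EFP} and to Ellis \cite{El}. For $\GL_n(q)$, the case $t=1$ of Theorem~\ref{main1} was conjectured by Meagher and Spiga \cite{MS} and proved by Spiga \cite{Spi}; see also \cite{MST}. Ernst and Schmidt \cite{ES} obtained the sharp bounds in $\GL_n(q)$, for $n$ large, for both kinds of intersection. Ellis, Kindler and Lifshitz \cite{EKL} proved the linear analogue of Theorem~\ref{main2}. We know of no earlier results of this kind for unitary, symplectic or orthogonal groups of large rank over an arbitrary fixed field and general $t$. Our method allows $n_0(t)=O(t^7)$, see Remark~\ref{size}, but says nothing about small $n$.

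\smallskip
If $\nu$ is a probability measure on $\Gamma$ and $\Delta$ is a union of conjugacy classes, then
\begin{equation}\label{frob}
\nu(\Delta)=\sum_{\chi\in\Irr(\Gamma)}\ip{1_\Delta,\chi}\,\chi(\nu),\qquad\text{where }\chi(\nu)=\sum_x\nu(x)\chi(x).
\end{equation}
When $\nu$ is the distribution of a product of elements from two classes, this is the Frobenius formula. Larsen, Taylor and Tiep \cite{LTT} control that sum by showing that characters of small degree are few, and that at regular semisimple elements with few cycles their values are bounded independently of the rank. We estimate the same sum for the distribution $\nu$ of $x^{-1}y$, where $x$ and $y$ run over sets with no invariance under conjugation.

For Theorems~\ref{main1}--\ref{main3} we use their count of characters, a rank-independent mean value bound, and elements with one cycle as a supply of derangements. Their pointwise bounds give more for $t=1$: it is enough to forbid a single class.

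\begin{thm}\label{main4}
Fix $k$ and let $n$ be large. Let $\Gamma$ be $\SL(V)$, $\SU(V)$, $\SO(V)$, or $\Sp(V)$ with $q$ odd. Suppose that the characteristic polynomial of $c\in G$ has $k$ irreducible factors, all distinct, and of distinct degrees in types {\rm S} and {\rm O}. If $\cF\subseteq G$ and $\cF^{-1}\cF$ misses $c^\Gamma$, then all but at most $q^{1-3n/2}\abs{G}$ elements of $\cF$ lie in one coset of the stabiliser of a $1$-space or a hyperplane.
\end{thm}

To estimate $\chi(\nu)$ we write it as the trace of a product of two matrices, one for each set. The mean value bound shows that both matrices have small trace norm (\S\ref{small}). The eigenvalues of the product are exponentially small, apart from those which come from a subspace that both sets send to the same place (\S\S\ref{gap}--\ref{equi}). Hence the class of $x^{-1}y$ is distributed almost as if the two sets were cosets, and cosets can be handled directly (\S\ref{cosets}).

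The decomposition in \S\ref{subspaces} is a version of the spread approximation of Kupavskii and Zakharov \cite{KZ}. For linear groups, spectral bounds of the kind in \S\ref{gap} were obtained from hypercontractivity by Evra, Kindler and Lifshitz \cite{EvKL}. Our proof instead restricts to an abelian unipotent subgroup, as in Howe's theory of rank \cite{GH}.

\section{Subspaces and their stabilisers}\label{subspaces}

Throughout, $n$ is assumed to be large in terms of the parameters in each statement. Neither the threshold nor any implied constant depends on $q$. We write $\EE$ for a uniform average.

In types U, S and O the form is linear in the first variable and $(v,u)=\eps\overline{(u,v)}$. Here the bar is trivial outside type U, and $\eps=-1$ in type S and $\eps=1$ otherwise. In type O we have $Q(u+v)=Q(u)+Q(v)+(u,v)$. A \emph{point} is a vector of $V$.

In type L we treat $V$ and $V^*$ together, writing $(u,a)=a(u)$. A \emph{point} is an element of $V$ or of $V^*$. A \emph{subspace} is a pair $U=(U_+,U_-)$ with $U_+\le V$ and $U_-\le V^*$, and $\dim U=\dim U_++\dim U_-$. Its radical is the pair of kernels of the pairing $U_+\times U_-\to\FF_q$. It is nondegenerate if the radical is zero, and totally singular if the pairing is zero. An isometry is a pair of isomorphisms preserving the pairing, and $U^\perp\le V$ is the annihilator of $U_-$. The set $\cX_t$ keeps its original meaning.

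The following facts are standard consequences of Witt's lemma; see \cite[\S\S2.1, 4.1]{KL} and \cite[\S2]{LT}.

\begin{lem}\label{witt}
Let $U$ be a subspace of dimension $e$.
\begin{enumerate}
\item Every isometry from $U$ onto another subspace is induced by an element of $G$.
\item $q^{en-O(e^2)}\le\abs{G:G_U}\le q^{en}$. Hence the $G_U$-orbit of a point outside $U$ has length at least $q^{n-O((e+1)^2)}$.
\item $U$ lies in a nondegenerate subspace $W$ of dimension $e+\dim\rad U$, and $G_W$ is the group $\SL$, $\SU$, $\Sp$ or $\Omega$ of $W^\perp$.
\end{enumerate}
\end{lem}

A probability measure $\mu$ on $\Gamma$ is \emph{$D$-dense} if $\mu(x)\le q^{Dn}/\abs{G}$ for all $x$. It is \emph{$\delta$-spread outside $U$} if
\[
\mu(\{x\mid xz=z'\})\le q^{-\delta n}\qquad\text{for all points $z\notin U$ and all points $z'$}.
\]
We apply these words to a nonempty set through its uniform measure. Put $\delta_s=1/(8s+8)$. An \emph{$s$-piece with base $U$} is a subset of a coset $xG_U$, with $x\in\Gamma$ and $\dim U\le s$, which is $(s+1)$-dense and $\delta_s$-spread outside $U$. By Lemma~\ref{witt}(ii), such a coset is itself an $s$-piece.

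\begin{lem}\label{decomp}
Every subset of $\Gamma$ is a disjoint union of $s$-pieces and a remainder of size at most $q^{1-(s+1/2)n}\abs{G}$.
\end{lem}

\begin{proof}
As $\abs{\Gamma:G}\le q$, it suffices to find an $s$-piece inside any subset $\cF$ of a coset of $G$ with $\abs{\cF}\ge q^{-(s+1/2)n}\abs{G}$. Among the cosets $xG_U$ with $\dim U\le s+1$ and
\[
\abs{\cF\cap xG_U}\ge q^{-\delta_sn\dim U}\abs{\cF},
\]
choose one with $\dim U$ maximal, and let $A=\cF\cap xG_U$. Then $\abs{A}\ge q^{-(s+5/8)n}\abs{G}$. So $A$ is $(s+1)$-dense, and $\dim U\le s$ by Lemma~\ref{witt}(ii). Maximality, applied to $U+\ip{z}$, shows that $A$ is $\delta_s$-spread outside $U$.
\end{proof}

\section{Characters of small degree}\label{small}

In \S\S\ref{small}--\ref{equi} we assume that $q$ is odd in type S. Let $\CC[V^d]$ be the module of functions on $V^d$. Its character is $\tau^d$, where $\tau(g)=\abs{\Ker(g-1)}$.

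\begin{prop}\label{known}
For each $B\ge1$ there is an integer $d=O(B)$ such that:
\begin{enumerate}
\item $G$ has at most $q^d$ irreducible characters of degree at most $q^{Bn}$;
\item for each such character $\chi$, a submodule of $\CC[V^d]$ affords $\chi\bar\chi$;
\item every nontrivial irreducible character of $G$ has degree at least $q^{n/3}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem~9.1]{LTT}, a quasisimple group of Lie type of rank $r$ has at most $X^{C/r}$ irreducible characters of degree at most $X$, where $C$ is absolute. This gives (i), also for $\Sp(V)$ with $q$ even. Part (iii) follows from the Landazuri--Seitz bounds \cite{LS}.

For (ii) we use the level theory of Guralnick, Larsen and Tiep, developed in \cite{GLT1} for types L and U and in \cite{GLT2} for types S and O. They attach to $G$ one or two reducible Weil characters, each of absolute value $\tau$ or $\tau^{1/2}$. The level of $\chi$ is the least $j$ such that $\chi$ is a constituent of a product $\Theta$ of $j$ of these. The lower bounds for degrees stated in the introductions of those papers give $\chi(1)\ge q^{anj}$ for an absolute constant $a>0$. Thus $j=O(B)$, and $\chi\bar\chi$ is contained in $\Theta\bar\Theta=\tau^i$ for some $i\le2j$. Finally, $\tau^i$ is contained in $\tau^d$ whenever $i\le d$.
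\end{proof}

\begin{cor}\label{moments}
For such $\chi$ and each fixed $k\ge1$, we have $\EE_{g\in G}\abs{\chi(g)}^{2k}\le q^{2d^2k^2}$.
\end{cor}

\begin{proof}
The left side is at most the number of $G$-orbits on $V^{dk}$. By Lemma~\ref{witt}(i), the orbit of a tuple is determined by its space of linear relations and its Gram matrix, with the values of $Q$ on the diagonal in type O. There are at most $q^{d^2k^2}$ choices for each.
\end{proof}

Representations are taken to be unitary, and we put $\rho(\mu)=\sum_x\mu(x)\rho(x)$. We write $\norm{\cdot}$ for the operator norm, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, and $\norm{\cdot}_1$ for the sum of the singular values. The next argument is in the spirit of the theory of lacunary series on compact groups \cite{FR}.

\begin{lem}\label{trace}
Fix $B,D\ge1$ and $\sigma>0$. If $\rho$ is an irreducible representation of $G$ of degree at most $q^{Bn}$ and $\mu$ is a $D$-dense measure on $G$, then $\norm{\rho(\mu)}_1\le q^{\sigma n}$.
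\end{lem}

\begin{proof}
Choose a unitary matrix $S$ with $\norm{\rho(\mu)}_1=\tr(S\rho(\mu))$. Let $\Pi$ be the projection onto the $G$-invariants of $(\rho\otimes\bar\rho)^{\otimes k}$. By H\"older's inequality,
\[
\norm{\rho(\mu)}_1^{2k}\le q^{Dn}\,\EE_{g\in G}\abs{\tr(S\rho(g))}^{2k}=q^{Dn}\tr\bigl((S\otimes\bar S)^{\otimes k}\Pi\bigr).
\]
The last trace is at most the rank of $\Pi$, which is the moment in Corollary~\ref{moments}. Hence $\norm{\rho(\mu)}_1\le q^{Dn/(2k)+d^2k}$, and we take $k=\lceil D/\sigma\rceil$.
\end{proof}

\section{A spectral gap for spread measures}\label{gap}

In this section we fix $e\ge0$, $D\ge1$ and $0<\delta\le1/8$. Let $E$ be a subspace of dimension at most $e$, and let $H=G_E$. Let $\mu$ be a $D$-dense measure on $H$ which is $\delta$-spread outside $E$. Choose a nondegenerate subspace $W\supseteq E$ with $\dim W\le2e$, so that $G_W\le H$.

\begin{prop}\label{gap1}
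Fix $d$. For every nontrivial irreducible $H$-submodule $\pi$ of $\CC[V^d]$, we have $\norm{\pi(\mu)}\le q^{-\delta n/48}$.
\end{prop}

\begin{proof}
Decreasing $d$, we may assume that $\pi$ does not occur in $\CC[V^{d-1}]$. Let $\eta=\norm{\pi(\mu)}$, and assume, as we may, that $\eta>q^{-\delta n/4}$. Choose unit vectors $v,v'\in\pi$ with $\pi(\mu)v=\eta v'$ and $\pi(\mu)^*v'=\eta v$.

\smallskip
(a) Let $\psi$ be the canonical additive character of $\FF_q$, so that $\psi(\bar b)=\psi(b)$. For $0\ne\omega=(\lambda,\kappa)\in\FF_q^d\times\FF_q^d$ and $a\in V$, define a unitary operator on $\CC[V^d]$ by
\[
(T_\omega(a)f)(u_1,\dots,u_d)=\psi\Bigl(\sum_l(u_l,\kappa_la)\Bigr)f(u_1+\lambda_1a,\dots,u_d+\lambda_da).
\]
In type L we allow only $\kappa=0$ with $a\in V$, and $\lambda=0$ with $a\in V^*$. We claim that
\begin{equation}\label{coll}
\EE_a\abs{\ip{T_\omega(a)v,v}}^2\le q^{-\delta n/2}.
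\end{equation}
Putting $c_\omega=\sum_l\lambda_l\bar\kappa_l$, we have
\[
T_\omega(a)T_\omega(b)=\psi\bigl(c_\omega\cdot(a,b)\bigr)T_\omega(a+b),\qquad gT_\omega(a)g^{-1}=T_\omega(ga)\quad(g\in G),
\]
where the scalar is $1$ in type L. The commutator of $T_\omega(a)$ and $T_\omega(b)$ is therefore $\psi((c_\omega-\eps\bar c_\omega)(a,b))$.

If $c_\omega\ne\eps\bar c_\omega$, this pairing is nondegenerate. The operators then generate a Heisenberg group, all of whose irreducible constituents in $\CC[V^d]$ have degree $q^{n/2}$. By Schur orthogonality the left side of \eqref{coll} is at most $q^{-n/2}$.

Now let $c_\omega=\eps\bar c_\omega$. There is a $G$-invariant function $\phi$ of modulus $1$ such that $a\mapsto\phi(a)T_\omega(a)$ is a homomorphism. If $c_\omega=0$, as is the case in types L and S, take $\phi=1$. Otherwise take $\phi(a)=\psi(c_\omega Q(a))$ in type O, and $\phi(a)=\psi(b_0\cdot(a,a))$ with $b_0+\bar b_0=c_\omega$ in type U. So $\CC[V^d]$ is the orthogonal sum of joint eigenspaces $L_z$, indexed by points $z$, and $gL_z=L_{gz}$. If $\Pi_z$ is the projection onto $L_z$, the left side of \eqref{coll} equals
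\[
\sum_z\norm{\Pi_zv}^4\le\max_z\norm{\Pi_zv}^2.
\]

Suppose $z\in E$. Then $\Pi_z$ commutes with $H$, and $L_z$ embeds in $\CC[V^{d-1}]$ as an $H$-module. Indeed, if some $\lambda_l\ne0$, a function in $L_z$ is determined by its restriction to $\{u_l=0\}$. If $\lambda=0$, then $L_z$ consists of the functions supported on $\{\sum_l\bar\kappa_lu_l=\eps z\}$, and this $H$-set is isomorphic to $V^{d-1}$. By the choice of $d$ we get $\Pi_zv=0$.

Suppose $z\notin E$. Since $\eta v=\sum_y\mu(y)y^{-1}v'$ and $\mu$ is spread,
\[
\eta^2\norm{\Pi_zv}^2\le\sum_y\mu(y)\norm{\Pi_{yz}v'}^2\le q^{-\delta n}\sum_{z'}\norm{\Pi_{z'}v'}^2=q^{-\delta n}.
\]
This proves \eqref{coll}.

\smallskip
(b) Let $m=\lfloor n/5\rfloor$. Choose $m$-spaces $X$ and $Y$ whose sum $Z$ is direct, totally singular and perpendicular to $W$. In type L, choose $X\le V$ and $Y\le V^*$ annihilating each other and $W$. In that type, $X$ is used below only with $\kappa=0$, and $Y$ only with $\lambda=0$.

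Replace $(X,Y)$ by a random $G_W$-translate. By \eqref{coll} and Lemma~\ref{witt}(ii), the expected value of $\EE_{a\in X}\abs{\ip{T_\omega(a)v,v}}^2$ is at most $q^{-m}+q^{O((e+1)^2)-\delta n/2}$, and likewise for $Y$. There are fewer than $q^{2d}$ choices of $\omega$. So some translate satisfies
\begin{equation}\label{theta}
\EE_{a\in X}\abs{\ip{T_\omega(a)v,v}}\le\theta\quad\text{and}\quad\EE_{a\in Y}\abs{\ip{T_\omega(a)v,v}}\le\theta
\end{equation}
for all $\omega$, where $\theta=q^{-\delta n/5}$. We fix such a translate.

\smallskip
(c) Take bases $(x_i)$ of $X$ and $(y_j)$ of $Y$. For an $m\times m$ matrix $M$, put
\[
h_M(u)=u+\sum_{i,j}M_{ij}(u,y_j)x_i-\eps\sum_{i,j}\bar M_{ij}(u,x_i)y_j,
\]
omitting the last sum in type L. The map $M\mapsto h_M$ is a homomorphism from the additive group of matrices into $G_W$. Its image is a product of root subgroups.

The translations by $Z^d$ and the multiplications by $\psi((u_l,a))$, $a\in Z$, all commute. (In type L we translate by $X^d$ and take $a\in Y$.) For each of their joint eigenspaces $J$ there are points $\xi_l,\zeta_l$ with the following property. Every $f\in J$ is supported where $(u_l,a)=(\zeta_l,a)$ for all these $a$, and satisfies $f(u+b)=\psi(\sum_l(b_l,\xi_l))f(u)$ for all these translations $b$.

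Let $\alpha_J$ be the $m\times r$ matrix whose $i$-th row is
\[
\bigl((x_i,\xi_1),\dots,(x_i,\xi_d),\ (x_i,\zeta_1),\dots,(x_i,\zeta_d)\bigr),
\]
and let $\beta_J$ be the $r\times m$ matrix whose $j$-th column is
\[
\bigl((\zeta_1,y_j),\dots,(\zeta_d,y_j),\ -\eps(\xi_1,y_j),\dots,-\eps(\xi_d,y_j)\bigr).
\]
Here $r=2d$, except that in type L we keep only the first $r=d$ entries. Substituting, and using $\psi(\bar b)=\psi(b)$, we find
\begin{equation}\label{spectrum}
f(h_Mu)=\psi\Bigl(\sum_{i,j}M_{ij}(\alpha_J\beta_J)_{ij}\Bigr)f(u)\qquad(f\in J).
\end{equation}

Let $v_J$ be the component of $v$ in $J$, and pick $J$ at random with probability $\norm{v_J}^2$. For $a\in X$, the operators $T_\omega(a)$ act on $J$ through the character of $X$ given by the combination of the columns of $\alpha_J$ with coefficients $(\lambda,\eps\kappa)$. For $a\in Y$, they act through the combination of the rows of $\beta_J$ with coefficients $(\bar\kappa,-\bar\lambda)$. By Fourier inversion and \eqref{theta}, any fixed nontrivial combination of the columns of $\alpha_J$, or of the rows of $\beta_J$, takes each value with probability at most $\theta$.

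\smallskip
(d) Let $k=\lceil24D/\delta\rceil$. Pick $J_1,\dots,J_{2k}$ independently in this way, and let $p_k$ be the probability that
\begin{equation}\label{relation}
\sum_{i\le k}\alpha_{J_i}\beta_{J_i}=\sum_{i>k}\alpha_{J_i}\beta_{J_i}.
\end{equation}
This equation says that the product of an $m\times2kr$ matrix and a $2kr\times m$ matrix is zero. So one of them has rank at most $kr$.

Suppose it is $(\alpha_{J_1}\ \cdots\ \alpha_{J_{2k}})$. Then for at least $k$ indices $i$, a nontrivial combination of the columns of $\alpha_{J_i}$ lies in the span of the earlier blocks. Given those blocks, this event has probability at most $q^{r}q^{2kr}\theta\le q^{6dk}\theta$. The other matrix is treated in the same way, and so
\[
p_k\le2\cdot4^k(q^{6dk}\theta)^k\le q^{-\delta nk/6}.
\]

For any unit vector $f$, \eqref{spectrum} and the Cauchy--Schwarz inequality give
\[
\EE_M\abs{\ip{h_Mv,f}}^{2k}\le\sum\prod_{i=1}^{2k}\norm{v_{J_i}}\,\norm{f_{J_i}}\le p_k^{1/2},
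\]
where the sum is over the solutions of \eqref{relation}. Take $f=x^{-1}v'$ and average over $x\in H$. As $\mu$ is $D$-dense,
\[
\eta^{2k}\le\sum_x\mu(x)\abs{\ip{xv,v'}}^{2k}\le q^{Dn}\,\EE_{x\in H}\abs{\ip{xv,v'}}^{2k}\le q^{Dn-\delta nk/12}\le q^{-\delta nk/24}.\qedhere
\]
\end{proof}

\begin{cor}\label{gap2}
Fix $B\ge1$, and let $\rho$ be an irreducible representation of $G$ of degree at most $q^{Bn}$. Every nontrivial irreducible constituent $\pi$ of $\rho|_H$ satisfies $\norm{\pi(\mu)}\le q^{-\delta n/100}$.
\end{cor}

\begin{proof}
If $G_W$ fixes a nonzero vector of $\pi$, then $\pi$ occurs in the permutation module on the $H$-orbit of a basis of $W$. This module embeds in $\CC[V^{2e}]$, where in type L we use $\CC[V^*]\cong\CC[V]$. So Proposition~\ref{gap1} applies.

Otherwise $\dim\pi\ge q^{n/4}$, by Proposition~\ref{known}(iii) for $G_W$. By Proposition~\ref{known}(ii) we may apply Proposition~\ref{gap1} to the nontrivial constituents of $\pi\otimes\bar\pi$. For unit vectors $v,v'\in\pi$ this gives
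\[
\abs{\ip{\pi(\mu)v,v'}}^2\le\ip{(\pi\otimes\bar\pi)(\mu)(v\otimes\bar v),\,v'\otimes\bar v'}\le\frac1{\dim\pi}+q^{-\delta n/48}\le q^{-\delta n/50}.\qedhere
\]
\end{proof}

\section{Equidistribution in conjugacy classes}\label{equi}

To reach the symplectic groups in characteristic two, we now allow one more possibility for the pair $(G,\Gamma)$:
\begin{equation}\label{even}
q\text{ is even},\qquad G=\Omega(V),\qquad\Gamma=G_{\ip{w}}\text{ for a vector $w$ with }Q(w)\ne0.
\end{equation}
Pieces are then defined inside $G$. The base of a piece contained in $\Gamma$ must contain $w$, since the piece is spread outside its base.

Let $A\subseteq x_0G_U$ and $A'\subseteq y_0G_{U'}$ be $s$-pieces in $\Gamma$ with bases $U$ and $U'$. Put $g=x_0^{-1}y_0$, and let $E$ be the largest $g$-invariant subspace of $U\cap U'$. Then $g$ normalises $G_E$ and $A^{-1}A'\subseteq gG_E$. We call $gG_E$ the \emph{coset of the pair} $(A,A')$. Let $\nu$ be the distribution of $x^{-1}y$ for independent uniform $x\in A$ and $y\in A'$. Let $\nu_0$ be the uniform measure on $gG_E$.

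\begin{thm}\label{sums}
There exists $0<\gamma=\gamma(s)<1$ such that, with $\chi$ running over $\Irr(\Gamma)$,
\[
\sum_{\chi(1)\le q^{(s+4)n}}\abs{\chi(\nu)-\chi(\nu_0)}\le q^{-2\gamma n},\qquad
\sum_{\chi(1)>q^{(s+4)n}}\abs{\chi(\nu)-\chi(\nu_0)}\le q^{-2n}.
\]
\end{thm}

\begin{proof}
(a) Write $\nu=\mu_1*\mu_2$, where $\mu_1$ and $\mu_2$ are uniform on $A^{-1}$ and $A'$. Both are $(s+1)$-dense. By the Plancherel formula,
\[
\sum_\chi\chi(1)\abs{\chi(\nu)}\le\sum_\chi\chi(1)\norm{\rho_\chi(\mu_1)}_2\norm{\rho_\chi(\mu_2)}_2\le q^{(s+1)n}\frac{\abs{\Gamma}}{\abs{G}}\le q^{(s+1)n+1}.
\]
The same holds for $\nu_0$, the convolution of the uniform measures on $gG_E$ and $G_E$. This proves the second inequality.

\smallskip
(b) Let $\delta=\delta_s$ and $L=s+1$. We claim that the convolution power $\nu^{*L}$ is $\delta$-spread outside $E$.

Put $U_1=U'\cap g^{-1}U$ and $U_{i+1}=U_1\cap g^{-1}U_i$. This descending chain becomes constant, with value $E$, as soon as two consecutive terms agree. Hence $U_L=E$. So for a point $z\notin E$ there is a least $i$, with $0\le i<L$, such that $z_i=g^iz\notin U_1$.

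Apply $L$ independent samples $x^{-1}y$ to $z$ in turn. Every sample agrees with $g$ on $U_1$, so the first $i$ steps lead to $z_i$. Consider the next step. If $z_i\notin U'$, then $yz_i$ takes each value with probability at most $q^{-\delta n}$. If $z_i\in U'$, then $yz_i=y_0z_i\notin x_0U$. In that case the same bound holds for $x^{-1}yz_i$, because $A^{-1}$ is $\delta$-spread outside $x_0U$. Applying further independent random permutations cannot increase the largest probability, and the claim follows.

\smallskip
(c) Let $\rho$ afford $\chi\in\Irr(\Gamma)$, where $\chi(1)\le q^{(s+4)n}$. If $\Gamma\ge G$, then $\rho|_G$ is a sum of at most $q$ irreducible representations. In case \eqref{even}, $\rho$ is a summand of the restriction of an irreducible representation of $G$ of degree at most $q^{(s+5)n}$. Each $\mu_i$ is a translate of a measure on $G$. In either case, Lemma~\ref{trace} therefore gives
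\begin{equation}\label{tn}
\norm{\rho(\mu_i)}_1\le q^{\delta n/(400L)}\qquad(i=1,2).
\end{equation}

The operator $\rho(\nu)$ preserves the space of $G_E$-fixed vectors and agrees there with $\rho(\nu_0)$. It also preserves the orthogonal complement, on which $\rho(\nu_0)=0$. Let $R$ be the restriction of $\rho(\nu)$ to this complement, so that $\chi(\nu)-\chi(\nu_0)=\tr R$.

The translate of $\nu^{*L}$ by $g^{-L}$ is an $(s+1)$-dense measure on $G_E$, and by (b) it is $\delta$-spread outside $E$. Corollary~\ref{gap2} gives $\norm{R^L}\le q^{-\delta n/100}$. So each eigenvalue $\lambda_j$ of $R$ satisfies $\abs{\lambda_j}\le q^{-\delta n/(100L)}$.

The $\lambda_j$ are among the eigenvalues of $\rho(\mu_1)\rho(\mu_2)$. Write $s_j$ for singular values in decreasing order. The inequalities of Weyl and Horn \cite[Theorems~3.3.13 and 3.3.14]{HJ}, together with \eqref{tn}, give
\[
\sum_j\abs{\lambda_j}^{1/2}\le\sum_js_j(\rho(\mu_1))^{1/2}s_j(\rho(\mu_2))^{1/2}\le q^{\delta n/(400L)}.
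\]
Hence $\abs{\tr R}\le q^{-\delta n/(200L)}q^{\delta n/(400L)}=q^{-\delta n/(400L)}$. By Proposition~\ref{known}(i) there are only $q^{O(s)}$ such characters $\chi$. So we may take $\gamma=\delta/(1000L)$.
\end{proof}

\begin{cor}\label{tv}
For every normal subset $\Delta$ of $\Gamma$, we have $\abs{\nu(\Delta)-\nu_0(\Delta)}\le q^{-\gamma n}$.
\end{cor}

\begin{proof}
Use \eqref{frob} and the bound $\abs{\ip{1_\Delta,\chi}}\le1$.
\end{proof}

A single class is too small for Corollary~\ref{tv} to detect. Here we need the pointwise bounds of \cite{LTT}.

\begin{cor}\label{oneclass}
Let $\Gamma$ and $c$ be as in Theorem~\ref{main4}. If $A,A'\subseteq G$ and $E=0$, then
\[
\nu(c^\Gamma)=\bigl(1+O(q^{-\gamma n})\bigr)\,\abs{c^\Gamma}/\abs{G}.
\]
\end{cor}

\begin{proof}
The measure $\nu_0$ is uniform on $G$. By \eqref{frob}, the relative error is at most $\sum_\chi\abs{\chi(c)}\,\abs{\chi(\nu)-\chi(\nu_0)}$.

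In types L and U we have $\abs{\chi(c)}\le k!\,n^k$ for all $\chi$, by \cite[Corollary~7.6]{LTT}. In types S and O, $\abs{\chi(c)}$ is bounded in terms of $k$ and $s$ when $\chi(1)\le q^{(s+4)n}$, by part (c) of the proof of \cite[Theorem~10.2]{LTT}. For the other characters we use $\abs{\chi(c)}\le\abs{C_\Gamma(c)}^{1/2}\le q^{n/2}$. Now apply Theorem~\ref{sums}.
\end{proof}

\section{Derangements in cosets}\label{cosets}

In this section $\Gamma$ is any classical group, including $\Sp(V)$ with $q$ even. We begin with the usual count of regular semisimple elements with one cycle.

\begin{lem}\label{tori}
Let $m$ be large. Let $I$ be the general linear, general unitary, symplectic or special orthogonal group of $\FF_q^m$, with $m$ even in the last two cases. In each coset of $I'=[I,I]$, a proportion at least $1/(2m)$ of the elements have no nonzero invariant subspace of dimension less than $m/2$.
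\end{lem}

\begin{proof}
The group $I$ has a cyclic maximal torus $T$ which acts irreducibly, or with two irreducible constituents of dimension $m/2$. Its order is $q^m-1$ in the linear case and $q^{m/2}\pm1$ otherwise, and $TI'=I$.

Identify $T$ with a subgroup of $\FF_{q^m}^\times$. The eigenvalues of $\zeta\in T$ are its images under the powers of $\zeta\mapsto\zeta^q$, or of $\zeta\mapsto\zeta^{-\sqrt q}$ in the unitary case, together with their inverses in the last two cases. So the elements with a repeated eigenvalue lie in $O(m)$ subgroups of order $O(\abs{T}^{1/2})$. Each coset of $I'$ therefore contains at least $\abs{T}/(2\abs{I:I'})$ elements of $T$ with distinct eigenvalues.

Such an element has the required property. Its centraliser is $T$, and it has at most $m$ conjugates in $T$. Their classes thus contain at least $\abs{I'}/(2m)$ elements of the coset.
\end{proof}

\begin{lem}\label{confine}
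Let $E\subseteq W$ be subspaces stabilised by $g\in\Gamma$, with $W$ nondegenerate and $\dim W\le2t$. In type {\rm O}, assume that $\dim W^\perp$ is even and $g|_W\in\SO(W)$. Then a proportion at least $q^{-4t^2}/(2n)$ of the elements of $gG_E$ have all their invariant subspaces of dimension at most $2t$ inside one $G_E$-translate of $W$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{tori} to $W^\perp$. It gives at least $\abs{G_W}/(2n)$ elements of $gG_W$ whose invariant subspaces of dimension at most $2t$ all lie in $W$. Each of these elements determines $W$, and their $G_E$-conjugates lie in $gG_E$. The group $G_W$ has index at most $q^{4t^2}$ in the stabiliser of $W$ in $G_E$. So $W$ has at least $q^{-4t^2}\abs{G_E:G_W}$ translates.
\end{proof}

\begin{prop}\label{setwise}
Let $g\in\Gamma$ stabilise a subspace $E$ with $\dim E\le t$. Assume that either
\begin{enumerate}
\item $E$ is totally singular and $\dim E<t$, or
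\item $g=1$ and $E$ is not totally singular.
\end{enumerate}
Then a proportion at least $q^{-4t^2}/(2n)$ of the elements of $gG_E$ fix no member of $\cX_t$.
\end{prop}

\begin{proof}
It suffices to satisfy the hypotheses of Lemma~\ref{confine} with a subspace $W$ containing no member of $\cX_t$. We may change $g$ within its coset. Let $W_0\supseteq E$ be nondegenerate of dimension $\dim E+\dim\rad E$. Note that a nondegenerate subspace of dimension less than $2t$ contains no member of $\cX_t$.

(i) We can take $W_0$ to be the sum of $E$ and a totally singular complement. Then $g|_E$ extends to an isometry $h$ of $W_0$ preserving this complement. In type O with $n$ odd, let $W$ be the orthogonal sum of $W_0$ and a nondegenerate $1$-space, on which we let $h$ act trivially. Otherwise let $W=W_0$. Then $\dim W<2t$, and $h\in\SO(W)$ in type O. By Lemma~\ref{witt}(i), some element of $gG_E$ restricts to $h$.

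(ii) Suppose first that $\dim W_0<2t$. We take $W=W_0$, unless we are in type O and $\dim W_0^\perp$ is odd. In that case $q$ is odd and we adjoin a nonsingular vector of $W_0^\perp$. If the dimension becomes $2t$, we choose the norm of this vector so that $W$ has Witt index $t-1$.

If $\dim W_0=2t$, then we are in type O with $q$ even. Here $E$ is the orthogonal sum of a totally singular $(t-1)$-space and a nonsingular $1$-space. So $E$ embeds in the orthogonal sum of $t-1$ hyperbolic planes and an anisotropic plane. By Lemma~\ref{witt}(i) there is a subspace $W\supseteq E$ of this kind.
\end{proof}

\begin{prop}\label{pointwise}
Let $\Gamma$ be of type {\rm U} or {\rm S}, or of type {\rm O} with $n-t$ odd. Let $g\in\Gamma$ stabilise a subspace $E$ with $\dim E\le t$, and suppose that $K=E\cap\Ker(g-1)$ has dimension less than $t$. Then a proportion at least $q^{-t^2}/4$ of the elements $x\in gG_E$ satisfy $\dim\Ker(x-1)=t-1$.
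\end{prop}

\begin{proof}
(a) Suppose first that $\dim K=t-1$, and allow $\dim E\le2t$. We show that the proportion is at least $1/4$. For uniform $x\in gG_E$, put $N=\abs{\Ker(x-1):K}$. Then $x$ fixes $\abs{K}(N-1)$ vectors outside $E$.

The average number of fixed points of $gG_E$ on an invariant set is the number of $g$-stable $G_E$-orbits on it. The orbit of $u\notin E$ is determined by the functional $(\cdot,u)|_E$ together with $(u,u)$ in type U, or $Q(u)$ in type O. Exactly $\abs{K}$ functionals on $E$ are $g$-invariant. So $\EE(N-1)$ is at most $1$, $\sqrt q$ or $q$ in types S, U and O respectively.

In type U, and in type S with $q>2$, Markov's inequality gives $N=1$ with probability at least $1/3$. The same holds in type O, where $N\ne1$ forces $N\ge q^2$ by parity.

For $\Sp_n(2)$ we count orbits on $j$-tuples which are independent modulo $E$. Exactly $\abs{K}^j2^{j(j-1)/2}$ of these orbits are $g$-stable, so $\EE\prod_{i=0}^{j-1}(N-2^i)=2^{j(j-1)/2}$ for $j\le3$. The polynomial
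\[
1-(N-1)+\tfrac13(N-1)(N-2)-\tfrac1{21}(N-1)(N-2)(N-4)=-\tfrac1{21}(N-2)(N-4)(N-8)
\]
equals $1$ at $N=1$ and is nonpositive at the other powers of $2$. So $N=1$ with probability at least $\frac23-\frac8{21}=\frac27$.

\smallskip
(b) In general let $j=t-1-\dim K$. Choose a $j$-tuple of vectors in $E^\perp$ which is independent modulo $E$. By Lemma~\ref{witt}(i) its $G_E$-orbit $\cO$ is $g$-stable. For $u\in\cO$, the elements of $gG_E$ fixing $u$ form a coset of $G_{E+\ip{u}}$ of size $\abs{G_E}/\abs{\cO}$. By (a), at least a quarter of them have a fixed space of dimension $t-1$. Each such element fixes at most $q^{t^2}$ tuples, and we finish by summing over $u$.
\end{proof}

\section{Applications to intersecting sets}

Let $\Gamma$ be as in \S\ref{equi} and let $\Delta$ be a normal subset of $\Gamma$. Suppose that $\cF\subseteq\Gamma$ satisfies
\[
\cF^{-1}\cF\cap\Delta=\emptyset,\qquad\abs{\cF}\ge q^{-sn}\abs{G}.
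\]
Decompose $\cF$ as in Lemma~\ref{decomp}. There is at least one piece. Call a coset \emph{rich} if a proportion at least $p_0=q^{-4s^2}/(4n)$ of its elements lie in $\Delta$.

\begin{lem}\label{finish}
\begin{enumerate}
\item The coset of a pair of pieces of $\cF$ is never rich. In particular, $G_U$ is not rich if $U$ is the base of a piece.
\item Let $U$ be the base of a piece, and let $\cY\subseteq\Gamma$ be a union of left cosets of $G_U$ which contains all the pieces. Suppose that $gG_E$ is rich whenever $g=h^{-1}x$ with $h\in\Gamma\smallsetminus\cY$ and $x\in\cY$, and $E$ is the largest $g$-invariant subspace of $U$. If $\abs{\cF}\ge\abs{\cY}$, then $\cF=\cY$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $q^{-\gamma n}<p_0/2$, part (i) follows from Corollary~\ref{tv}.

For (ii), suppose that $h\in\cF\smallsetminus\cY$. Given $x\in\cY$, put $g=h^{-1}x$ and apply Corollary~\ref{tv} to the pieces $g^{-1}G_{gU}$ and $G_U$. For this pair $\nu$ is uniform on $gG_U$ and $\nu_0$ is uniform on $gG_E$. So a proportion at least $p_0/2$ of $xG_U$ lies in $h\Delta$, and therefore outside $\cF$. The remainder of $\cF$ has size at most $q^{1-n/2}\abs{G_U}$. Hence
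\[
\abs{\cF}\le\bigl(1-p_0/2+q^{1-n/2}\bigr)\abs{\cY}<\abs{\cY},
\]
a contradiction. Thus $\cF\subseteq\cY$, and equality follows.
\end{proof}

\subsection{Totally singular subspaces}

\begin{proof}[Proof of Theorem~\ref{main1}, except in type {\rm S} with $q$ even]
The listed cosets have size $\abs{P}$ and are intersecting. For $(n-t)$-spaces this holds because a matrix whose characteristic polynomial has a factor of degree $t$ stabilises a $t$-space.

Now let $\cF$ be intersecting with $\abs{\cF}\ge\abs{P}\ge q^{-tn}\abs{G}$. Take $s=t$, and let $\Delta$ be the set of derangements on $\cX_t$. By Lemma~\ref{finish}(i) and Proposition~\ref{setwise}, the base of each piece is totally singular of dimension $t$.

For two pieces, lying in $x_0G_U$ and $y_0G_{U'}$, the subspace $E$ is totally singular, so it too has dimension $t$. That is, $U=U'$ and $x_0U=y_0U$. All the pieces therefore lie in
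\[
\cY=\{y\in\Gamma\mid yU=x_0U\}.
\]
Outside type L we have $\abs{\cY}=\abs{P}$. In type L, $\abs{P}/\abs{\cY}$ is the Gaussian binomial coefficient $\binom{t}{\dim U_+}_q$, which equals $1$ only if $U_+=0$ or $U_-=0$.

If $h\notin\cY$ and $x\in\cY$, then $h^{-1}x$ does not stabilise $U$. So the hypothesis of Lemma~\ref{finish}(ii) holds by Proposition~\ref{setwise}(i). Hence $\cF=\cY$ and $\abs{\cY}=\abs{P}$, which means that $\cF$ is one of the listed cosets.
\end{proof}

\subsection{Fixed vectors}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $\abs{\cF}\ge\max_U\abs{\Gamma_U}$. Take $s=t$ and
\[
\Delta=\{x\in\Gamma\mid\dim\Ker(x-1)=t-1\}.
\]
Consider two pieces, possibly equal, lying in $x_0G_U$ and $y_0G_{U'}$. By Lemma~\ref{finish}(i) and Proposition~\ref{pointwise}, the subspace $E$ has dimension $t$ and is fixed pointwise by $x_0^{-1}y_0$. So $\dim U=t$, and all the pieces lie in $\cY=x_0\Gamma_U$.

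If $h\notin\cY$ and $x\in\cY$, then $h^{-1}x$ does not fix $U$ pointwise. Proposition~\ref{pointwise} and Lemma~\ref{finish}(ii) now give $\cF=\cY$.
\end{proof}

\subsection{Symplectic groups in characteristic two}

We use the notation of \eqref{even}. The group $\Gamma=G_{\ip{w}}$ acts faithfully on $\bar V=w^\perp/\ip{w}$ as $\Sp(\bar V)$ \cite[Proposition~4.1.7]{KL}. Thus $\bar V$, of dimension $n-2$, is now the symplectic space of the theorems. Note that $\abs{G:\Gamma}\le q^n$.

If $x\in\Gamma$, $u\in w^\perp$ and $xu=u+bw$, then comparing values of $Q$ gives $b=0$. Hence the fixed space of $x$ on $w^\perp$ has dimension one more than its fixed space on $\bar V$. For a subspace $U$ containing $w$, there are two possibilities.
\begin{enumerate}
\item[$(\alpha)$] If $U\subseteq w^\perp$, then $G_U=\Sp(\bar V)_{\bar U}$, where $\bar U=U/\ip{w}$.
\item[$(\beta)$] Otherwise $U$ contains a nondegenerate plane through $w$. The orthogonal complement of this plane maps isomorphically onto $\bar V$ and gives it a quadratic form $\bar Q$. Then $G_U=\Omega(\bar V,\bar Q)_{\bar U}$, where $\bar U=(U\cap w^\perp)/\ip{w}$ has dimension $\dim U-2$.
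\end{enumerate}
We take $s=t+1$ throughout this subsection. Recall that the base of every piece of $\cF\subseteq\Gamma$ contains $w$.

\begin{proof}[End of the proof of Theorem~\ref{main1}]
Let $\Delta$ be the set of derangements on the totally isotropic $t$-spaces of $\bar V$, and let $U$ be the base of a piece. Suppose that $U$ is not totally isotropic of dimension $t+1$. Then $U$ lies in a nondegenerate subspace $W$ of dimension less than $2t+2$, and so $\dim W\le2t$.

A totally isotropic $t$-space of $\bar V$ lifts to a totally isotropic $(t+1)$-space of $V$, and no translate of $W$ contains one of these. By Lemma~\ref{confine} for $G$, the group $G_U$ is rich, contrary to Lemma~\ref{finish}(i).

So every base is of kind $(\alpha)$, with $\bar U$ totally isotropic of dimension $t$. Every subspace $E$ in the rest of the earlier proof is then of kind $(\alpha)$ as well. That proof now applies unchanged, with Proposition~\ref{setwise}(i) used for $\Sp(\bar V)$.
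\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
(a) Let $t$ be odd, and let $\Delta$ consist of the elements whose fixed space on $\bar V$ has dimension $t-1$. If a base $U$ were of kind $(\beta)$, then $\dim\bar U<t$, and $G_U$ would be rich by Proposition~\ref{pointwise} for $\Omega(\bar V,\bar Q)$. So all bases are of kind $(\alpha)$. The proof of Theorem~\ref{main2} now applies, with Proposition~\ref{pointwise} used for $\Sp(\bar V)$.

\smallskip
(b) Let $t$ be even. Let $\cH$ consist of the subgroups $\Sp(\bar V)_{\bar U}$ with $\dim\bar U=t$ and the subgroups $\Omega(\bar V,\bar Q)_{\bar U}$ with $\dim\bar U=t-1$. They are all $t$-intersecting, the latter by parity.

Suppose that $\cF$ is $t$-intersecting on $\bar V$ and at least as large as every member of $\cH$. Then $\cF$ is a $(t+1)$-intersecting subset of $G=\Omega(V)$, and $n-(t+1)$ is odd. The proof of Theorem~\ref{main2} for $G$ puts all the pieces in one coset $\cY$ of a group $G_U$ with $\dim U=t+1$, and verifies the hypothesis of Lemma~\ref{finish}(ii). As $w\in U$, we have $G_U\in\cH$. Thus $\abs{\cF}\ge\abs{\cY}$, and so $\cF=\cY$.

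It remains to compare the two kinds of subgroup. Put $\dim\bar V=2m$ and $N=q^{2mt-t(t-1)/2}$. A subgroup of the first kind has index at least
\[
\prod_{i=0}^{t-1}(q^{2m-i}-q^i)\ge N(1-q^{2t-2m}).
\]
If $\bar Q$ has minus type and $\bar U$ is totally singular, then $\Omega(\bar V,\bar Q)_{\bar U}$ has index
\[
q^m(q^m-1)\prod_{i=0}^{t-2}q^i(q^{m-i}+1)(q^{m-i-1}-1)<N(1-q^{-m}).
\]
So the largest members of $\cH$ are of the second kind.
\end{proof}

\subsection{A single forbidden class}

\begin{proof}[Proof of Theorem~\ref{main4}]
Apply Lemma~\ref{decomp} with $s=1$. The remainder has size at most $q^{1-3n/2}\abs{G}$. By Corollary~\ref{oneclass}, we have $E\ne0$ for every pair of pieces. So all the pieces have the same one-dimensional base $U$, and all their elements send $U$ to the same subspace. In type L the base may lie in $V^*$, which gives a hyperplane of $V$.
\end{proof}

\begin{rem}\label{size}
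In the proofs of Theorems~\ref{main1}--\ref{main3}, each of $d$, $e$, $D$, $L$ and $\delta^{-1}$ is $O(t)$. Proposition~\ref{gap1} and Lemma~\ref{finish} then need $n\ge Ct^4$ for an absolute constant $C$. The largest requirement comes from Lemma~\ref{trace}, where $\sigma^{-1}=O(t^2)$ and $d^2k=O(t^5)$. So one can take $n_0(t)=O(t^7)$.
\end{rem}

\end{document}
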